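\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Gt}{G_{\triangle}}

\title{Recombination of Connected Graph Partitions:\\ Hardness from a Single Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms that sample electoral maps move between partitions of an $n$-vertex graph into $k$ connected districts, each of size within a slack $s$ of $n/k$. A \textbf{recombination} merges two districts and divides their union anew. Akitaya, Korman, Korten, Souvaine, and T\'oth proved that reachability under recombinations is PSPACE-complete for $s\in O(n^{1-\eps})$ and bounded degree, both in maximal planar graphs with $k\in O(n^\eps)$ and in planar graphs with $k=3$.

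We give a simpler proof. One reduction from vertex cover reconfiguration covers both settings and the whole range of slacks, and its only logical gadget is a 4-cycle. We also shorten the proofs of their two upper bounds:
(1) with unbounded slack, $3(k-1)$ recombinations suffice in a connected graph, improving on $6(k-1)$; and
(2) with $s\geq n/k$, $4nk$ recombinations suffice in a Hamiltonian graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Dividing a graph into connected pieces of equal size is a well-studied problem. It is NP-hard~\cite{DF85}, and Wallisch et al.~\cite{WBHK26} recently showed that it remains so for two pieces in a planar graph, using the hardness of finding two disjoint connected subgraphs with prescribed terminals~\cite{GKLS12}.

In redistricting, the vertices are precincts and the pieces are districts. A proposed map is compared with a sample of alternatives produced by a random walk, so it matters which maps the walk can reach. Akitaya et al.~\cite{AJK23} studied this question for the move that reassigns one vertex. DeFord, Duchin, and Solomon~\cite{DDS19} proposed the recombination move, which redraws two districts at once. Cannon~\cite{Can23} proved that it connects the nearly balanced partitions of a triangular region of the triangular lattice into three simply connected districts, while Emre, Jerison, and Veomett~\cite{EJV26} constructed triangulations with balanced partitions that admit no move at all.

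The closest work to ours is that of Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{AKKST}. They proved that reachability under recombination is PSPACE-complete in two restricted planar settings. They also bounded the number of moves when the slack is large, and gave Hamiltonian graphs in which a smaller slack does not suffice. We know of no other proof of their hardness theorem, and our main purpose is to give a simpler one.

\paragraph{Definitions.}
Let $G$ be a graph on $n$ vertices. A \textbf{connected $k$-partition} divides $V(G)$ into $k$ nonempty sets, called \textbf{districts}, that induce connected subgraphs. It is a \textbf{$(k,s)$-BCP} (balanced connected partition with slack $s$) if every district has between $n/k-s$ and $n/k+s$ vertices. Two distinct partitions differ by a \textbf{recombination} if they have $k-2$ districts in common. The \textbf{configuration space} $\R_s(G,k)$ is the graph whose nodes are the $(k,s)$-BCPs and whose edges are the recombinations.

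\paragraph{Balanced Recombination Problem BR$(G,k,s)$:}
The input consists of $G$ and two $(k,s)$-BCPs $A$ and $B$. The question is whether $A$ and $B$ lie in the same component of $\R_s(G,k)$.

\paragraph{Our Results.}
Sections~\ref{sec:unbounded} and~\ref{sec:slack} give short proofs of the two upper bounds of~\cite{AKKST}. They keep the original strategies, namely overlaying two spanning trees and removing fragments with the help of tree centers, and replace the auxiliary lemmas by averaging arguments. We do not revisit the Hamiltonian counterexamples.

Section~\ref{sec:hardness}, which is independent of these, contains the main result (Theorem~\ref{thm:main}): BR$(G,k,s)$ is PSPACE-complete for $s\in O(n^{1-\eps})$ in bounded-degree graphs that are either maximal planar with $k\in O(n^\eps)$, or planar with $k=3$. The proof in~\cite{AKKST} first simulates nondeterministic constraint logic (NCL) with AND, OR, and degree-2 gadgets at zero slack. It then adapts the simulation to positive slack and to triangulations, which requires an asynchronous version of NCL. For $k=3$ it redesigns two of the gadgets and connects them along primal and dual spanning trees.

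We start instead from vertex cover reconfiguration. The bound on the size of the cover becomes the bound on the size of a single district, so no AND or OR gadgets are needed. We draw three trees over the input graph and replace every crossing by a 4-cycle. This yields one triangulation, the instance with $k=3$ is an induced subgraph of it, and one correctness proof serves both graphs and all slacks.

Several ingredients are adapted from~\cite{AKKST}: the 4-cycle is their degree-2 gadget, which follows the framework of~\cite{AJK23}; one of their three districts also separates two interleaved trees; they fix vertices in districts by weights of different orders of magnitude; and they neutralize the extra edges of a triangulation by trapping filler districts in nested triangles.

\section{Unbounded Slack}
\label{sec:unbounded}

In this section district sizes are unrestricted. We turn a common vertex into a singleton district in both partitions and then delete it.

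\begin{theorem}\label{thm:unbounded}
If $G$ is connected, then any two connected $k$-partitions of $G$ are at most $3(k-1)$ recombinations apart.
\end{theorem}
\begin{proof}
We use induction on $k$; the case $k=1$ is trivial. For $k\geq2$, choose spanning trees $T$ and $T'$ of $G$ in which the districts of the first and the second partition, respectively, induce subtrees. The degrees in the two trees sum to $4(n-1)$, so some vertex $v$ has $\deg_T(v)+\deg_{T'}(v)\leq 3$. Then $v$ is a leaf of one of the trees, and $G-v$ is connected.

Let $D$ be the district of $v$ in the first partition. The graph $G[D]-v$ has at most $\deg_T(v)$ components, and each is adjacent to another district because $G-v$ is connected. Handing them over one at a time makes $\{v\}$ a district. The second partition needs at most $\deg_{T'}(v)$ such moves. After at most three moves in total, we apply induction to $G-v$ and $k-1$.
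\end{proof}

\section{Hamiltonian Graphs with Slack}
\label{sec:slack}

Let $C$ be a Hamilton cycle of $G$, and let $s\geq n/k$. We may assume $2\leq k<n$, since otherwise there is only one partition. The lower bound on district sizes is vacuous, and the upper bound is $U=\lfloor n/k+s\rfloor\geq\lfloor 2n/k\rfloor>n/k$. A \textbf{break} is an edge of $C$ between two districts. The breaks cut $C$ into arcs called \textbf{fragments}. A partition is \textbf{canonical} if every district is a single fragment.

\begin{lemma}\label{lem:breaks}
If a $(k,s)$-BCP is not canonical, then at most $k$ recombinations decrease the number of breaks.
\end{lemma}
\begin{proof}
For each district, choose a spanning tree that contains all edges of $C$ within the district. Its other edges are \textbf{chords}; deleting a chord splits no fragment.

Suppose first that a break $xy$ joins two districts with at most $U+1$ vertices in total, so that every split of their union into two nonempty parts respects the size bound. Join their trees by $xy$. If the resulting tree has a chord, delete it. This recombination removes the break $xy$ and creates none. Otherwise the union is an arc, and we make its last vertex a singleton district, which preserves the number of breaks. The singleton and the next district along $C$ again have at most $U+1$ vertices, so we can repeat. Within $k$ rounds we meet a district that has a chord.

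In general, choose a center of each tree, that is, a vertex whose removal leaves components of at most half the size. Call the fragment that contains it the \textbf{core} of the district. Label the districts $V_1,\ldots,V_k$ in the cyclic order of their cores. The sums $|V_i|+|V_{i+1}|$ have average $2n/k$, so one of them is at most $U$. Reversing $C$ if necessary, assume $|V_i|\leq U/2$. Let $xy$ be the break that follows the core of $V_i$, with $x\in V_i$. If $y$ lies in a core, then $y\in V_{i+1}$ and the previous paragraph applies. Otherwise a chord separates $y$ from the center of its tree, and the side containing $y$ has at most $U/2$ vertices. Moving this side to $V_i$ removes the break $xy$ and creates none.
\end{proof}

\begin{lemma}\label{lem:canonical}
Any two canonical $(k,s)$-BCPs are at most $2nk$ recombinations apart.
\end{lemma}
\begin{proof}
Number the edges of $C$ by the integers modulo $n$. The breaks of a canonical partition form a sequence $(p_i)_{i\in\mathbb{Z}}$ with $p_{i+k}=p_i+n$ and $1\leq p_{i+1}-p_i\leq U$. Let $(p'_i)$ describe the target. Any two of the differences $p'_i-p_i$ differ by less than $n$, so after adding a multiple of $n$ to $p'$ we have $0\leq p'_i-p_i<2n$ for all $i$.

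It suffices to find, whenever $p\neq p'$, an index with $p_i<p'_i$ at which the break can advance by one edge. Start with any $i$ such that $p_i<p'_i$. While $p_{i+1}-p_i=1$, increase $i$. This preserves $p_i<p'_i$ and stops because $k<n$. Then, while $p_i-p_{i-1}=U$, decrease $i$. This preserves both $p_i<p'_i$ and $p_{i+1}-p_i>1$, and stops because $kU>n$. Now the break at $p_i$ can advance.
\end{proof}

A partition has at most $n$ breaks, so the two lemmas give the following.

\begin{theorem}\label{thm:hamiltonian}
For a Hamiltonian graph $G$ and $s\geq n/k$, the space $\R_s(G,k)$ is connected and has diameter at most $4nk$.
\end{theorem}

\section{Hardness Results}
\label{sec:hardness}

An instance of \textbf{vertex cover reconfiguration} consists of a graph $\Gamma$, an integer $\tau$, and two vertex covers $X_A,X_B$ of size at most $\tau$. It asks whether $X_A$ can be changed into $X_B$ by adding or removing one vertex at a time, so that every intermediate set is a vertex cover of size at most $\tau$. We use the following standard result, often stated for the complementary independent sets.

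\begin{theorem}[\cite{HD05,IDH11,vdZ15}]\label{thm:vcr}
Vertex cover reconfiguration is PSPACE-complete for planar graphs of maximum degree three.
\end{theorem}

Fix such an instance and put $m=|V(\Gamma)|$. We may assume that $\tau\leq m$ and that $\Gamma$ has an edge. We will have three main districts. District~2 holds the cover, district~1 holds the other vertices of $\Gamma$, and district~3 prevents the two ends of an edge from trading places in one move.

\subsection{Construction}
\label{sec:construction}

\paragraph{Three trees.}
Compute a plane straight-line drawing of $\Gamma$~\cite{FPP90}, and shear it so that the vertices have distinct $x$-coordinates. Draw three disjoint trees over it; see Figure~\ref{fig:skeleton}.
\begin{itemize}
\item $T_1$ is a comb. From a horizontal segment above $\Gamma$, a vertical tooth descends to just above each vertex of $\Gamma$.
\item $T_3$ is a comb. From a horizontal segment below $\Gamma$, a vertical tooth rises through the whole drawing of $\Gamma$ between every two horizontally consecutive vertices.
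\item $T_2$ is a path with spurs. The path runs from left to right between the combs. It passes over each tooth of $T_3$, and around each tooth of $T_1$ in a narrow U that turns just below the corresponding vertex of $\Gamma$. From each turn, a vertical spur descends to just above the segment of $T_3$.
\end{itemize}
An edge of $\Gamma$ crosses $T_2,T_1,T_2$ where it passes above a vertex. It crosses $T_2$ once where it passes below a vertex, and once next to each endpoint. Between consecutive vertices it crosses $T_3$ once. If the U's are narrow enough, we therefore have:
\begin{enumerate}
\item[(P1)] The indices $c_1,\ldots,c_\ell$ of the trees crossed along an edge alternate between $2$ and elements of $\{1,3\}$. Moreover, $c_1=c_\ell=2$ and some $c_i=3$.
\item[(P2)] For every vertex $u$ of $\Gamma$, the first crossings of the edges leaving $u$ are consecutive among the crossings on the path of $T_2$.
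\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,wv/.style={circle,draw,fill=white,inner sep=1.6pt}]
\colorlet{dg}{green!50!black}
\draw[gray] (1,1.6)--(3,0.7)--(5,2.5)--(7,1.6) (1,1.6)--(5,2.5) (3,0.7)--(7,1.6);
\draw[red,thick] (0,3.8)--(7,3.8) node[right]{$T_1$};
\foreach \x/\y in {1/1.6,3/0.7,5/2.5,7/1.6}{
  \draw[red,thick] (\x,3.8)--(\x,\y+0.2);
  \draw[blue,thick] (\x-0.3,3.3)--(\x-0.3,\y-0.35)--(\x+0.3,\y-0.35)--(\x+0.3,3.3);
  \draw[blue,thick] (\x,\y-0.35)--(\x,-0.1);
  \node[wv] at (\x,\y) {};
}
\draw[blue,thick] (0,3.3)--(0.7,3.3) (1.3,3.3)--(2.7,3.3) (3.3,3.3)--(4.7,3.3) (5.3,3.3)--(6.7,3.3);
\node[blue,right] at (7.3,2.9) {$T_2$};
\draw[dg,thick] (0,-0.4)--(7,-0.4) node[right]{$T_3$};
\foreach \x in {2,4,6}{\draw[dg,thick] (\x,-0.4)--(\x,3);}
\draw[dotted,thick] (0,3.8)--(0,-0.4);
\node[left] at (0,3.8) {$r_1$};
\node[left] at (0,3.3) {$r_2$};
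\node[left] at (0,-0.4) {$r_3$};
\foreach \x/\col/\lab in {10/blue/2,11.6/dg/3,13.2/blue/2}{
  \draw (\x-0.8,1.7)--(\x,2.7)--(\x+0.8,1.7)--(\x,0.7)--cycle;
  \draw[draw=\col,thick] (\x,2.7)--(\x,3.3) (\x,0.7)--(\x,0.1);
  \fill[fill=\col] (\x-0.09,2.61) rectangle (\x+0.09,2.79);
  \fill[fill=\col] (\x-0.09,0.61) rectangle (\x+0.09,0.79);
  \node[above] at (\x,3.3) {$\lab$};
}
\foreach \x/\j in {9.2/0,10.8/1,12.4/2,14/3}{
  \node[wv] at (\x,1.7) {};
  \node at (\x,1.1) {$y_{\j}$};
}
\end{tikzpicture}
\caption{Left: the three trees drawn over $\Gamma$ (gray). Right: the part of $H$ that replaces an edge $y_0y_3$ of $\Gamma$ crossing $T_2,T_3,T_2$. Squares are terminals and circles are wire vertices.}
\label{fig:skeleton}
\end{figure}

\paragraph{The skeleton.}
Regard the trees as graphs of maximum degree three, subdivided so that each edge is crossed at most once and the crossed edges are pairwise disjoint. The vertices of $T_c$ are the \textbf{terminals} of color $c$, and its crossed edges are the \textbf{gates} of color $c$. The \textbf{root} $r_c$ is the left end of the horizontal segment or path of $T_c$. Subdivide each edge $uv$ of $\Gamma$ once between every two consecutive crossings, obtaining a \textbf{wire} $u=y_0,y_1,\ldots,y_\ell=v$. Its $i$th gate has color $c_i$, and we call $y_{i-1}$ and $y_i$ the \textbf{keys} of that gate. Wire vertices outside $V(\Gamma)$ are \textbf{inner}; let $p$ be their number.

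The \textbf{skeleton} $H$ has the terminals and the wire vertices as its vertices. Its edges are:
\begin{itemize}
\item the uncrossed tree edges, together with $r_1r_2$ and $r_2r_3$;
\item an edge from each vertex of $\Gamma$ to the tip of its tooth in $T_1$;
\item for each gate $tt'$ with keys $y$ and $y'$, the 4-cycle $tyt'y'$.
\end{itemize}
Each 4-cycle can be drawn close to the two crossing edges that it replaces. Thus $H$ is a simple connected plane graph of bounded degree, in which no two wire vertices are adjacent. Let $h=|V(H)|$.

\paragraph{Weights.}
Let $\sigma$ be a positive integer, fixed at the end of the proof; it is the largest slack we will allow. Put
\[
M=24h,\qquad w_i=\sigma M^{i+1}\ \ (0\leq i\leq4),\qquad q=w_0,\qquad W=w_4,
\]
\[
\rho_1=qm+p,\qquad \rho_2=q\tau+p,\qquad \rho_3=p.
\]
The terminals and the vertices of $\Gamma$ are \textbf{heavy}, and each receives a weight $w(v)$. A vertex of $\Gamma$ has weight $q$, and a nonroot terminal of color $c$ has weight $w_c$. The weight of $r_c$ is chosen so that the terminals of color $c$ weigh $W-\rho_c$ in total. Since $\rho_c\leq hq$, and each color has between $2$ and $h$ terminals,
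\begin{equation}\label{eq:roots}
\rho_c\leq w_1/4\qquad\text{and}\qquad W-w_{c+1}/4\leq w(r_c)\leq W-w_1.
\end{equation}

\paragraph{The two graphs.}
We first extend $H$ to a triangulation. Consider a face with boundary walk $v_1\ldots v_d$; note that $d\geq3$. Inside it place $2d$ new vertices $a_1,\ldots,a_{2d}$, called \textbf{guards}, with edges $a_ia_{i+1}$ and $a_ia_{i+2}$, reading indices cyclically. They form a band of triangles $a_{i-1}a_ia_{i+1}$ between the cycle of odd guards and the cycle of even guards. Join $a_{2j-1}$ to $v_j$ and $v_{j+1}$ for every $j$, and triangulate the hole bounded by the even guards in a zigzag. Doing this in every face gives a simple triangulation of bounded degree that contains $H$ as an induced subgraph. The number of guards is $b=4|E(H)|\leq 12h-24$.

To insert a \textbf{stack} of $N$ vertices into a triangular face $z_{-2}z_{-1}z_0$, add vertices $z_1,\ldots,z_N$, each joined to its three predecessors. The graph remains a triangulation, the new vertices have degree at most six, and each corner gains at most three neighbors. Any two corners are joined by a path whose interior is the whole stack, traversed in the order $z_1,z_3,z_5,\ldots,z_6,z_4,z_2$ or its reverse. We insert the following stacks into distinct faces.
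\begin{itemize}
\item For each heavy vertex $v$, a \textbf{tail} of $w(v)-1$ vertices, in a face formed by $v$ and two guards.
\item A \textbf{reservoir} $R_1$ of $q\tau+p$ vertices and a reservoir $R_3$ of $p$ vertices, where $R_c$ lies in a face formed by $r_c$, $r_2$, and a guard.
\item For each band, a \textbf{filler} of $W-\sigma-1$ vertices in each of its $2d$ triangles, and one more filler of $2d\sigma$ vertices in a face of the hole incident to $a_{2d}$.
\end{itemize}
The result $\Gt$ is a maximal planar graph of bounded degree. Let $F$ consist of all guards and all vertices of fillers, and let $G_3=\Gt-F$. In $G_3$, a tail is attached only to its heavy vertex, and $R_c$ is attached only to $r_c$ and $r_2$. The guards and fillers of a band have $2dW$ vertices, so
\[
|F|=bW,\qquad |V(G_3)|=\sum_{c=1}^3(W-\rho_c)+qm+p+|R_1|+|R_3|=3W.
\]
From now on, $(G,k)$ is either $(G_3,3)$ or $(\Gt,b+3)$. In both cases $n/k=W$.

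\subsection{Correctness}
\label{sec:correctness}

The first three lemmas concern arbitrary $(k,s)$-BCPs of $G$ with $0\leq s\leq\sigma$. All their districts have between $W-\sigma$ and $W+\sigma$ vertices.

\begin{lemma}\label{lem:pin}
Every $(k,s)$-BCP has districts $D_1,D_2,D_3\subseteq V(G_3)$ such that $D_c$ contains all terminals of color $c$. Moreover, $V(\Gamma)\subseteq D_1\cup D_2$ and $|D_2\cap V(\Gamma)|\leq\tau$.
\end{lemma}
\begin{proof}
Call a district \textbf{main} if it avoids $F$, and let $Z$ be the set of vertices of $G_3$ that lie in no main district. We claim that there are exactly three main districts and $|Z|\leq b\sigma$. This is trivial for $G=G_3$, so let $G=\Gt$. A filler is too small to contain a district and is attached only to guards. Hence every district that meets $F$ contains a guard, and there are at most $b$ such districts. There are at least $b$, because $(b-1)(W+\sigma)<bW=|F|$. Together they have at most $b(W+\sigma)-|F|=b\sigma$ vertices outside $F$, which proves the claim.

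A heavy vertex $v$ and its tail have at least $q>b\sigma$ vertices, so some main district meets them. The tail is too small to contain a district, so a main district that meets it contains $v$. Thus $v$ lies in a main district, and so does its tail apart from vertices of $Z$. Consequently,
\begin{equation}\label{eq:capacity}
\text{the heavy vertices of a main district weigh at most } W+(b+1)\sigma\leq W+q/2.
\end{equation}

By~\eqref{eq:roots}, any two roots weigh at least $3W/2$, so the roots lie in distinct main districts $D_c\ni r_c$. We treat the colors $c=3,2,1$ in this order. Suppose that a nonroot terminal of color $c$ lies in $D_j$ with $j\neq c$. If $j<c$, then $w(r_j)\geq W-w_c/4$. If $j>c$, then $D_j$ is already known to contain all terminals of color $j$, which weigh $W-\rho_j\geq W-w_c/4$. In both cases the weight in $D_j$ is at least $W+3w_c/4$, contradicting~\eqref{eq:capacity}.

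The neighbors in $H$ of a vertex of $\Gamma$ are terminals of colors 1 and 2, so its main district is $D_1$ or $D_2$. Finally, if $D_2$ contained $\tau+1$ vertices of $\Gamma$, its weight would be at least $W-\rho_2+(\tau+1)q=W+q-p$, again contradicting~\eqref{eq:capacity}.
\end{proof}

\begin{lemma}\label{lem:gate}
The district $D_c$ contains a key of every gate of color $c$.
\end{lemma}
\begin{proof}
Let $tt'$ be the gate. Deleting it splits $T_c$ into two sides. Take a simple path from $t$ to $t'$ in $G[D_c]$. It cannot pass through a tail. It cannot pass through a reservoir either, since $D_c$ contains only one root. So the path lies in $H$ and uses only terminals of color $c$ and wire vertices. No edge of $H$ joins the two sides, and no two wire vertices are adjacent. Hence some wire vertex $y$ on the path has neighbors on both sides.

The neighbors of $y$ in $T_c$ lie on a subpath of $T_c$ all of whose gates have $y$ as a key. For an inner vertex this holds because its two gates have different colors, by (P1). For a vertex of $\Gamma$ it follows from (P2) if $c=2$, and there is at most one such neighbor if $c\neq2$. This subpath meets both sides, so it contains $tt'$. Thus $y$ is a key of $tt'$.
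\end{proof}

For a $(k,s)$-BCP $\Pi$, write $X(\Pi)=D_2\cap V(\Gamma)$.

\begin{lemma}\label{lem:sound}
The set $X(\Pi)$ is a vertex cover of $\Gamma$. If $\Pi$ and $\Pi'$ differ by a recombination, then $X(\Pi)\cap X(\Pi')$ is a vertex cover as well.
\end{lemma}
\begin{proof}
Let $u=y_0,\ldots,y_\ell=v$ be a wire, and suppose $u\notin X(\Pi)$. Lemma~\ref{lem:gate} applied to the first gate gives $y_1\in D_{c_1}$. Since $c_2\neq c_1$, the second gate gives $y_2\in D_{c_2}$, and so on. Thus $y_i\in D_{c_i}$ for all $i\geq1$. In particular $v\in D_2$, which proves the first statement.

If $X(\Pi)\cap X(\Pi')$ misses the edge $uv$, we may therefore assume $u\notin X(\Pi)$ and $v\notin X(\Pi')$. Let $D'_1,D'_2,D'_3$ be the main districts of $\Pi'$. The same argument from the other end of the wire gives $y_{i-1}\in D'_{c_i}$ for all $i\geq1$. So $u$ moves from $D_1$ to $D'_2$. By (P1), some $i<\ell$ has $c_i=3$ and $c_{i+1}=2$, and $y_i$ moves from $D_3$ to $D'_2$. Hence the districts of all three roots change, whereas a recombination changes only two districts.
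\end{proof}

The converse direction needs no slack.

\begin{lemma}\label{lem:complete}
For every vertex cover $X$ with $|X|\leq\tau$, we can compute a $(k,0)$-BCP $\Pi_X$ with $X(\Pi_X)=X$ in time polynomial in $n$. If two such covers $X$ and $X'$ differ in one vertex, then $\Pi_X$ and $\Pi_{X'}$ lie in the same component of $\R_0(G,k)$.
\end{lemma}
\begin{proof}
If $G=\Gt$, we first divide $F$ into $b$ districts that never change. The guards and fillers of a band are covered by one path: for $i=1,\ldots,2d$ it traverses the filler of $a_{i-1}a_ia_{i+1}$ and then visits $a_i$, and it ends with the filler in the hole. Cut this path into $2d$ subpaths of $W$ vertices. It remains to partition $G_3$.

Call a coloring of the wire vertices \textbf{valid} if each has the color of an adjacent terminal, every gate has a key of its own color, and the set $X$ of vertices of $\Gamma$ with color 2 has size at most $\tau$. Given a valid coloring, put the terminals and wire vertices of color $c$, with their tails, into $D_c$. This set is connected, since every gate of $T_c$ is bridged by a key. If $j_c$ inner vertices have color $c$, then $D_1$ and $D_3$ fall short of $W$ vertices by
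\[
\rho_1-q(m-|X|)-j_1=q|X|+p-j_1\in[0,|R_1|]\qquad\text{and}\qquad p-j_3\in[0,|R_3|],
\]
respectively. For $c=1,3$, complete $D_c$ with an initial part of a fixed path through all of $R_c$ from $r_c$ to $r_2$, and give the rest of $R_c$ to $D_2$. All three districts are now connected and have $W$ vertices.

For $c=1,3$, the district $D_c$ depends only on which wire vertices have color $c$. By (P1), each wire vertex has two available colors, one of which is 2. So if two valid colorings differ at one vertex, their partitions share $D_1$ or $D_3$, and differ by a recombination.

Now let $X$ be a cover with $|X|\leq\tau$. Its \textbf{standard} coloring gives color 2 to $X$ and color 1 to the rest of $V(\Gamma)$. On each wire we fix an end in $X$, index the wire so that this end is $y_\ell$, and give $y_i$ the color $c_i$ for $0<i<\ell$. This coloring is valid, because the key $y_i$ serves the $i$th gate. Let $\Pi_X$ be its partition.

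Every valid coloring with the same set $X$ can be changed into the standard one through valid colorings. On each wire, set $y_{\ell-1},y_{\ell-2},\ldots,y_1$ to their standard colors in this order. When $y_i$ is set, it serves gate $i$, and $y_{i+1}$ already serves gate $i+1$.

Finally, let $X'=X\cup\{u\}$. In the standard coloring of $X$, recolor $u$ with 2. The coloring stays valid, since $u$ is a key only of gates of color 2. By the previous paragraph we can continue to the standard coloring of $X'$.
\end{proof}

The main theorem follows by choosing $\sigma$.

\begin{theorem}\label{thm:main}
Fix $0<\eps\leq1$ and an integer $K\geq1$. For graphs of bounded maximum degree, BR$(G,k,s)$ is PSPACE-complete in each of the following settings:
\begin{enumerate}
\item[(a)] $G$ is maximal planar and $k\leq n^\eps$;
\item[(b)] $G$ is planar and $k=3$.
\end{enumerate}
In both, the reduction outputs perfectly balanced partitions and is correct for every slack $s$ with $0\leq s\leq Kn^{1-\eps}$.
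\end{theorem}
\begin{proof}
A sequence of recombinations can be guessed and checked one partition at a time, so the problem is in PSPACE by Savitch's theorem~\cite{Sav70}.

For hardness, take $\sigma=(KM^6)^{\lceil1/\eps\rceil}$, so that the construction runs in polynomial time. Since $k\leq M$, we have $\sigma\leq n=k\sigma M^5\leq\sigma M^6$. Hence $n^\eps\geq KM^6\geq k$ and $Kn^{1-\eps}\leq n/M^6\leq\sigma$. Output $\Gt$ for (a) or $G_3$ for (b), with $A=\Pi_{X_A}$ and $B=\Pi_{X_B}$.

If $X_A$ can be reconfigured into $X_B$, then Lemma~\ref{lem:complete} gives a path from $A$ to $B$ in $\R_0(G,k)$, and hence in $\R_s(G,k)$. Conversely, consider a path from $A$ to $B$ in $\R_s(G,k)$. For each step from $\Pi$ to $\Pi'$, pass from $X(\Pi)$ down to $X(\Pi)\cap X(\Pi')$ and then up to $X(\Pi')$, one vertex at a time. These sets are vertex covers by Lemma~\ref{lem:sound}, and have size at most $\tau$ by Lemma~\ref{lem:pin}. So $X_A$ can be reconfigured into $X_B$, and Theorem~\ref{thm:vcr} completes the proof.
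\end{proof}

\paragraph{Existence of Balanced Partitions.}
The graph $G$ depends only on $\Gamma$ and $\tau$. By Lemmas~\ref{lem:pin}, \ref{lem:sound}, and~\ref{lem:complete}, it has a $(k,s)$-BCP exactly when $\Gamma$ has a vertex cover of size at most $\tau$. Deciding the latter is NP-complete for planar graphs of maximum degree three~\cite{GJ77}. This gives the following corollary, whose case (a) also appears in~\cite{AKKST}.

\begin{corollary}
In both settings of Theorem~\ref{thm:main}, deciding whether $G$ has a $(k,s)$-BCP is NP-complete.
\end{corollary}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

Both hardness theorems of~\cite{AKKST} follow from one construction, in which only three districts carry information. The remaining districts serve to triangulate the graph, and their number grows with the input. Our proof therefore does not settle the question, raised in~\cite{AKKST}, of hardness in maximal planar graphs with constant $k$.

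Our slack is also smaller than the district size by a factor polynomial in $|V(\Gamma)|$. This suffices for the theorems as stated in~\cite{AKKST}, but their construction with many districts tolerates a slack that is a small constant fraction of $n/k$, and ours does not. It would be interesting to know whether BR$(G,3,s)$ is hard for a slack linear in $n$.

\end{document}
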